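\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\db}{\bar\partial}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\loc}{\operatorname{loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Systems of convolution equations]{The division problem for systems of convolution equations}
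\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Ehrenpreis' division theorem to overdetermined systems. We show that $d$ convolution equations on $\R^d$ have a common smooth solution for all compatible smooth data if and only if plurisubharmonic majorants of a certain type exist on the set where the symbols are exponentially small. For an arbitrary number of equations, solvability is characterized by the Dolbeault cohomology of this set. Both results hold in the dual of every H\"ormander algebra, in particular in a scale of Gelfand-Shilov spaces. As applications, we construct a system that is solvable in $\cE(\R^2)$ but not in $\cD'(\R^2)$, and a closed proper finitely generated ideal without zeros. In particular, the sufficient condition of Berenstein and Taylor is not necessary.
\end{abstract}

\maketitle

\section{Introduction}
The division problem for a single convolution equation was solved by Ehrenpreis \cite{E}; see also \cite[Sect.\ 16.3 and 16.5]{H2}. For $\mu\in\cE'(\R^d)$, one has $\mu*\cE(\R^d)=\cE(\R^d)$ if and only if $\mu*\cD'(\R^d)=\cD'(\R^d)$, and this happens precisely when $F=\widehat\mu$ is \emph{slowly decreasing}, that is, when there is $c>0$ such that
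\begin{equation}\label{sd}
\sup\{|F(\zeta)| : \zeta\in\C^d,\ |\zeta-\xi|\le c\log(e+|\xi|)\}\ge (e+|\xi|)^{-c},\qquad \xi\in\R^d.
\end{equation}
There are analogues for convolutors of Gelfand-Shilov spaces \cite{SZ}. The locally convex structure of such convolutor spaces was determined by Debrouwere and Vindas \cite{DV}, with surjectivity problems as one of their motivations. The present article deals with the basic surjectivity problem for several convolutors: when does the system
\begin{equation}\label{system}
\mu_1*u=f_1,\quad\dots,\quad \mu_m*u=f_m
\end{equation}
have a solution for all data satisfying $\mu_i*f_j=\mu_j*f_i$?

For differential operators this is settled by the theory of Ehrenpreis, Malgrange and Palamodov \cite{E2,P}. For general kernels in several variables, the main result is due to Berenstein and Taylor \cite{BT}; see also \cite{BS,S}. They introduced slowly decreasing systems and proved solvability and a fundamental principle for them. Their condition is a sufficient one. Solvability criteria for systems in convex domains of the complex plane were given by Krivosheev and Gantsev \cite{KG}, and closed principal ideals of H\"ormander algebras were studied in \cite{KT2,Momm}. Our goal is to give necessary and sufficient conditions for systems in several variables.

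We work in the following setting. A \emph{weight} is a continuous plurisubharmonic function $p$ on $\C^d$ such that $p(z)\ge\log(e+|z|)$ and, for some $C$, $p(\zeta)\le Cp(z)$ whenever $|\zeta-z|\le1$. The H\"ormander algebra
$$
A=A_p:=\{g\in\mathcal O(\C^d) : \sup|g|e^{-Np}<\infty\text{ for some }N\in\N\}
$$
is a $(DFS)$-space. Its strong dual $X$ is a Fr\'echet space and an $A$-module via $\langle gu,h\rangle=\langle u,gh\rangle$. If $p(z)=|\im z|+\log(e+|z|)$, then $X=\cE(\R^d)$, with $\langle u,\widehat\nu\rangle=(\nu*u)(0)$, and $\widehat\mu$ acts as convolution with $\mu$. If $p(z)=1+|z|$, then $X=\mathcal O(\C^d)$. If $p(z)=|\im z|^{s/(s-1)}+\log(e+|z|)$, $s>1$, then $X$ is the Gelfand-Shilov space $\cB_{\mathcal W}(\R^d)$ from \cite{DV} with $\mathcal W=(e^{-|x|^s/N})_{N\ge1}$.

Let $F=(F_1,\dots,F_m)\in A^m$. We call $F$ \emph{solvable} if for all $f_1,\dots,f_m\in X$ with $F_if_j=F_jf_i$ there is $u\in X$ with $F_ju=f_j$ for all $j$. We write $I$ for the ideal of $A$ generated by the $F_j$ and $V$ for their common zero set. The pseudoconvex open sets
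$$
Z_M:=\{z\in\C^d : |F(z)|<e^{-Mp(z)}\},\qquad M\ge1,
$$
are called the \emph{tubes} of $F$. Finally, a function $\omega:Z\to[-\infty,\infty)$ is said to be \emph{steep} if $\omega+Np$ is bounded above on $Z$ for every $N$. Our main result reads as follows.

\begin{theorem}\label{main}
Let $p$ be a weight on $\C^d$ and let $F\in A^d$. Then, the following statements are equivalent:
\begin{itemize}
\item[$(i)$] $F$ is solvable.
\item[$(ii)$] The Koszul complex $X\to X^d\to\dots\to X^d\to X\to0$ of $F$ is exact.
\item[$(iii)$] Some tube $Z$ has the property:
\begin{equation}\tag{$P$}\label{P}
\text{every steep function on $Z$ has a steep plurisubharmonic majorant.}
\end{equation}
\item[$(iv)$] Some tube $Z$ has the property: there is $c\ge1$ such that for every $R>0$ there is a plurisubharmonic function $u_R$ on $Z$ with
\begin{equation}\tag{$P_0$}\label{P0}
u_R\le-p,\qquad u_R(z)\ge-cp(z)\ \text{ for }|z|\le R,\qquad \sup_Z\,(u_R+3cp)<\infty.
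\end{equation}
\end{itemize}
If they hold, then $I$ is closed and every solution of the homogeneous system is a residue integral of a rapidly decreasing holomorphic function on $Z$ (see Theorem \ref{FP}).
\end{theorem}

For $m=d$, the condition of Berenstein and Taylor requires that the components of some tube be bounded and that $p$ vary by at most a fixed factor on each of them. One can then take $u_R$ locally constant. Theorem \ref{main} says that their condition becomes necessary once locally constant functions are replaced by plurisubharmonic ones.

To treat any number of equations, let $\cL^q(Z)$ be the space of $(0,q)$-forms $f$ on an open set $Z$ such that $e^{Np}f$ and $e^{Np}\db f$ belong to $L^2(Z)$ for all $N$, and let $H^q(Z)$ be the cohomology of $(\cL^\bullet(Z),\db)$.

\begin{theorem}\label{general}
Let $p$ be a weight on $\C^d$ and let $F\in A^m$. If $m\le d$, then $F$ is solvable if and only if $\varinjlim_M H^q(Z_M)=0$ for all $q>d-m$. If $m>d$, then $F$ is solvable if and only if some tube is empty.
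\end{theorem}

For $1<m<d$ this criterion is cohomological, and we do not know a potential theoretic equivalent. Combining our results with a theorem of Northcott, we obtain an exactness criterion for all finite complexes of matrices of convolution operators (Theorem \ref{complexes}). On $\cE(\R^2)$ it involves no cohomology.

Theorem \ref{main} also shows that systems behave quite differently from single equations.

\begin{theorem}\label{examples}\mbox{}
\begin{itemize}
\item[$(a)$] There are $\mu_1,\mu_2\in\cE'(\R^2)$ such that \eqref{system} is solvable for all compatible data in $\cE(\R^2)$, but not for all compatible data in $\cD'(\R^2)$.
\item[$(b)$] There is a solvable pair of entire functions of exponential type on $\C^2$ that has no common zeros and generates a closed proper ideal. For every $d\ge4$ there is a solvable system of $d$ convolution equations in $\cE(\R^d)$ whose homogeneous system has non-zero solutions but no exponential solutions.
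\end{itemize}
\end{theorem}

Neither example satisfies the condition of Berenstein and Taylor. Non-trivial homogeneous systems without exponential solutions were discovered by Gurevich \cite{G}; the point of $(b)$ is that they may be solvable. By $(a)$, solvability in $\cD'(\R^d)$ requires a different criterion, which we do not give here.

Our method is to resolve $X$ by forms with coefficients in a Gelfand-Shilov space on $\C^d$ and to localize the resulting double complex on a tube. The combination of the Koszul complex with $L^2$ estimates goes back to H\"ormander \cite{H67} and Kelleher and Taylor \cite{KT}, and we use it in the formalism of Andersson \cite{An1,An2}. The main step is the necessity of \eqref{P}. There we manufacture entire peak functions from solvability and glue their logarithms.

The article is organized as follows. Section \ref{sect-res} sets up the resolution and Section \ref{sect-psh} studies \eqref{P}. Theorems \ref{main} and \ref{general} are proved in Section \ref{sect-main}. Section \ref{sect-cx} treats complexes, and Theorem \ref{examples} is shown in Section \ref{sect-ex}.

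\section{The Koszul-Dolbeault complex}\label{sect-res}
This section is auxiliary. We fix a weight $p$ and $F\in A^m$, and $C$ denotes constants that may vary from place to place. By Cauchy's estimates, $A$ is closed under differentiation. Two results of H\"ormander will be used repeatedly. If $\varphi$ is plurisubharmonic on a pseudoconvex open set $Z$ and $f$ is a $\db$-closed $(0,q)$-form on $Z$, $q\ge1$, then there is $v$ with $\db v=f$ and
\begin{equation}\label{L2}
\int_Z|v|^2e^{-\varphi}(1+|\zeta|^2)^{-2}\le\int_Z|f|^2e^{-\varphi},
\end{equation}
provided that the right-hand side is finite \cite[Thm.\ 4.4.2]{H1}. Furthermore, for smooth functions $h$ \cite[Lemma 15.1.8]{H2},
\begin{equation}\label{mean}
|h(\zeta)|\le C\Big(r^{-d}\|h\|_{L^2(B(\zeta,r))}+r\sup_{B(\zeta,r)}|\db h|\Big).
\end{equation}

\subsection{A resolution of $X$}
Let $\cB$ be the Fr\'echet space of all $f\in C^\infty(\C^d)$ such that
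$$
\|f\|_N:=\max_{|\alpha|\le N}\sup|\partial^\alpha f|e^{Np}<\infty,\qquad N\in\N.
$$
This is the Gelfand-Shilov space $\cB_{\mathcal W}(\R^{2d})$ with $\mathcal W=(e^{Np})_N$. We write $\cB^q$ for the $(0,q)$-forms with coefficients in $\cB$ and $\cL^q=\cL^q(\C^d)$. Define the $A$-linear mapping
$$
\pi:\cL^d\to X,\qquad\langle\pi f,g\rangle=\int_{\C^d}g\,f\wedge d\zeta_1\wedge\dots\wedge d\zeta_d.
$$
Integration by parts shows that $\pi\db=0$.

\begin{proposition}\label{resolution}
The sequence $0\to\cB^0\xrightarrow{\db}\cdots\xrightarrow{\db}\cB^d\xrightarrow{\pi}X\to0$ is exact. The same holds with $\cL^q$ in place of $\cB^q$.
\end{proposition}
\begin{proof}
Let $\vartheta$ be the formal adjoint of $\db$. Then $\db\vartheta+\vartheta\db$ acts on coefficients as a multiple of the Laplacian. Let $E$ be a fundamental solution of this operator, smoothly cut off outside a neighborhood of $0$, and set $\kappa f=\vartheta(E*f)$. There is $\rho\in\cD(\C^d)$ such that
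\begin{equation}\label{homotopy}
f=\db\kappa f+\rho*f\qquad\text{for all $\db$-closed currents }f.
\end{equation}
The operator $\kappa$ is given by convolutions with compactly supported $L^1$ functions.

Up to signs, the dual of the first sequence is $0\to A\to\cB'^{\,0}\to\dots\to\cB'^{\,d}\to0$, where $\cB'^{\,q}$ consists of the $(0,q)$-currents with coefficients in $\cB'$. If $f\in\cB'^{\,q}$ is closed, then $\kappa f\in\cB'^{\,q-1}$ and $|\rho*f|\le e^{Cp}$. For $q=0$, \eqref{homotopy} gives $f\in A$. For $q\ge1$, \eqref{L2} with $\varphi=Np$ and $N$ large shows that $\rho*f$, and hence $f$, has a primitive in $\cB'^{\,q-1}$. So the dual sequence is exact. In particular, all its mappings have weak-$*$ closed range, and the closed range theorem \cite[Thm.\ 26.3]{MV} yields the first assertion. If $f\in\cL^q$ is closed, then $\rho*f\in\cB^q$ and $\kappa f\in\cL^{q-1}$. The second assertion thus follows from the first one and \eqref{homotopy}.
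\end{proof}

\subsection{The double complex}
Let $\Lambda$ be the exterior algebra on generators $e_1,\dots,e_m$ and let $\iota_F$ be the antiderivation with $\iota_Fe_j=F_j$. We denote the homology of the Koszul complex $K_j=\Lambda^j\otimes X$, with differential $\iota_F$, by $H_j(F)$, and set
$$
\gr F:=\inf\{j : H_j(F)\ne0\}\in\N\cup\{\infty\}.
$$
Thus $F$ is solvable if and only if $H_{m-1}(F)=0$.

We let the $e_j$ anticommute with the $d\bar\zeta_i$ and endow $\Lambda\otimes\cB^\bullet$ and $\Lambda\otimes\cL^\bullet$ with the differential $\nabla=\db+\iota_F$. Elements of $\Lambda^j\otimes\cL^q$ have \emph{degree} $q-j$. Let $\Pi$ be equal to $\operatorname{id}\otimes\pi$ for $q=d$ and to zero for $q<d$. By Proposition \ref{resolution}, $\Pi$ is a surjective chain mapping onto $K_\bullet$ with acyclic kernel. Hence every cycle of $K_\bullet$ lifts to a cycle, and
\begin{equation}\label{iso}
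H^r(\Lambda\otimes\cB^\bullet)\cong H^r(\Lambda\otimes\cL^\bullet)\cong H_{d-r}(F),\qquad r\in\Z.
\end{equation}

A \emph{multiplier} is a $\Lambda$-valued $C^1$ form in the $d\bar\zeta_i$ whose coefficients and their first derivatives are bounded by $e^{Cp}$. Multipliers act on $\Lambda\otimes\cL^\bullet$, and the Leibniz rule holds. A \emph{cut-off} for a tube $Z$ is a smooth scalar multiplier $\theta$ with $\operatorname{supp}\theta\subset Z$ that equals $1$ on some smaller tube. Cut-offs exist. Indeed, a radial mollification $\tilde p$ of $p$ satisfies $p\le\tilde p\le Cp$ and $|d\tilde p|\le Cp$, so for $Z_M$ we may take $\chi(|F|e^{M\tilde p})$, where $\chi=1$ on $[0,1/e]$ and $\chi=0$ on $[1/2,\infty)$.

On $\C^d\setminus V$ we set
$$
\sigma=|F|^{-2}\sum_j\overline{F_j}e_j,\qquad U=\sigma\wedge(\nabla\sigma)^{-1}=\sigma\wedge\sum_{k=0}^d(-\db\sigma)^k.
$$
Then $\nabla U=1$. Moreover, $|U|\le e^{Cp}|F|^{-2d-1}$, and the first derivatives of $U$ are bounded by $e^{Cp}|F|^{-2d-2}$.

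\begin{lemma}\label{U}\mbox{}
\begin{itemize}
\item[$(i)$] For every cut-off $\theta$, the form $\Theta=\theta+\db\theta\wedge U$ is a $\nabla$-closed multiplier. Every cycle in $\Lambda\otimes\cL^\bullet$ that vanishes on a tube is a boundary.
\item[$(ii)$] If $g\in I^{2d+3}$, then $gU$, extended by zero, is a multiplier and $\nabla(gU)=g$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ We have $\Theta=1-\nabla((1-\theta)U)$. If a cycle $f$ vanishes on $Z$ and $\theta$ is a cut-off for $Z$, then $\Theta\wedge f=0$, so $f=\nabla((1-\theta)U\wedge f)$.

$(ii)$ Outside $V$, the form $gU$ is bounded by $e^{Cp}|F|^2$ and its first derivatives by $e^{Cp}|F|$.
\end{proof}

\subsection{Rigidity}
Let $\cR=\C[t_1,\dots,t_m]$ act on $X$ through $t_j\mapsto F_j$, and let $\fm=(t_1,\dots,t_m)$. Then
$$
H_j(F)\cong\operatorname{Tor}^{\cR}_j(\cR/\fm,X)\cong\Ext_{\cR}^{m-j}(\cR/\fm,X).
$$
Likewise, the Koszul homology of $(F_1^N,\dots,F_m^N)$ is $\operatorname{Tor}^{\cR}_j(\cR/(t_1^N,\dots,t_m^N),X)$. Since $\cR/(t_1^N,\dots,t_m^N)$ has a finite filtration with quotients $\cR/\fm$, we obtain
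\begin{equation}\label{powers}
\gr(F_1^N,\dots,F_m^N)\ge\gr F.
\end{equation}

\begin{proposition}\label{rigid}
$F\in A^m$ is solvable if and only if $\gr F\ge m$.
\end{proposition}
\begin{proof}
Only necessity needs a proof. We have $\Ext^1_\cR(\cR/\fm,X)=0$, and hence $\Ext^1_\cR(\cR/\fm^N,X)=0$ for all $N$. Let $X_0$ be the submodule of elements of $X$ that are annihilated by a power of $\fm$. A solution of a system with data in $X_0$ lies in $X_0$, so $\Ext_\cR^1(\cR/\fm,X_0)=0$. The injective hull $J$ of $X_0$ is an $\fm$-torsion module with the same socle as $X_0$. Consequently, the torsion module $J/X_0$ has zero socle and therefore vanishes. Thus $X_0$ is injective, and its Koszul homology vanishes in degrees $j<m$.

Let $f\in K_j$, $j<m$, be a cycle, lift it to a cycle $\tilde f\in\Lambda\otimes\cL^\bullet$, and put $N=2d+3$. By Lemma \ref{U}$(ii)$,
$$
v(Q)=\Pi\big(Q(F)U\wedge\tilde f\big)
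$$
defines an $\cR$-linear mapping $\fm^N\to K_{j+1}$ with $\iota_Fv(Q)=Q(F)f$. It extends to $\cR$ because $\Ext^1_\cR(\cR/\fm^N,X)=0$. The cycle $f-\iota_Fv(1)$ is then annihilated by $\fm^N$. It has coefficients in $X_0$ and so is a boundary.
\end{proof}

\section{Plurisubharmonic majorants}\label{sect-psh}
Conditions \eqref{P} and \eqref{P0} make sense for any open set $Z\subset\C^d$ and pass to open subsets. We first show that the fixed gain of decay in \eqref{P0} can be iterated.

\begin{proposition}\label{glue}
Condition \eqref{P0} implies \eqref{P}.
\end{proposition}
\begin{proof}
Let $\omega$ be steep on $Z$. Put $r_0=1$ and choose $c_0$ with $\omega\le c_0-cp$. Given $c_j$ and $r_j$, we make three choices, in the following order. They are possible because $\omega$ is steep and $p(z)\to\infty$ as $|z|\to\infty$.
\begin{itemize}
\item[(1)] Choose $c_{j+1}\le c_j$ such that $c_{j+1}-2^{j+1}p<c_j-2^jcp$ for $|z|=r_j$.
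\item[(2)] Choose $R_j>r_j$ such that $\omega\le c_{j+1}-2^{j+1}cp$ for $|z|\ge R_j$. Set $\psi_j=c_j+2^ju_{R_j}$ and let $C_j$ be such that $\psi_j\le C_j-3\cdot2^jcp$ on $Z$.
\item[(3)] Choose $r_{j+1}>R_j+1$ such that $C_j-3\cdot2^jcp<c_{j+1}-2^{j+1}cp$ for $|z|=r_{j+1}$.
\end{itemize}
We have $\psi_j\le c_j-2^jp$ on $Z$ and $\psi_j\ge c_j-2^jcp$ for $|z|\le R_j$. By (1) and (3), near the sphere $|z|=r_j$ the function $\psi_j$ dominates $\psi_{j+1}$ and, if $j\ge1$, also $\psi_{j-1}$. Hence
$$
\varphi=\psi_0\ \text{ for }|z|\le r_0,\qquad\varphi=\max(\psi_j,\psi_{j+1})\ \text{ for }r_j\le|z|\le r_{j+1},
$$
defines a plurisubharmonic function on $Z$. It is steep because $\varphi\le c_0-p$ everywhere and $\varphi\le c_0-2^jp$ for $|z|\ge r_j$. By (2) and the choice of $c_0$, we have $\omega\le\psi_j$ for $r_j\le|z|\le R_j$, $\omega\le\psi_{j+1}$ for $R_j\le|z|\le r_{j+1}$, and $\omega\le\psi_0$ for $|z|\le r_0$. Thus $\omega\le\varphi$.
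\end{proof}

\begin{lemma}\label{vanish}
If $Z$ is pseudoconvex and has \eqref{P}, then $H^q(Z)=0$ for all $q\ge1$.
\end{lemma}
\begin{proof}
Let $f\in\cL^q(Z)$ be closed. Choose $0<\varepsilon_N\le1/N!$ with $\sum_N\varepsilon_N\int_Z|f|^2e^{Np}<\infty$. The function $-\log\sum_N\varepsilon_Ne^{Np}$ is steep. Applying \eqref{L2} with a steep plurisubharmonic majorant $\varphi$ of it gives a primitive of $f$ in $\cL^{q-1}(Z)$.
\end{proof}

The next lemma provides two ways of verifying \eqref{P0}.

\begin{lemma}\label{tests}
Each of the following assumptions implies that $Z_{M+1}$ satisfies \eqref{P0}.
\begin{itemize}
\item[$(i)$] The components of $Z_M$ are bounded, and there is a plurisubharmonic function $\varphi$ on $Z_M$ with $-cp\le\varphi\le-p$ for some $c\ge1$.
\item[$(ii)$] There is a holomorphic function $\lambda$ on $Z_M$ with $p\le\re\lambda$ and $|\lambda|\le cp$ for some $c\ge1$.
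\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ Only finitely many components of $Z_M$ meet its compact subset $\overline{Z_{M+1}}\cap\{|z|\le R\}$. Put $u_R=\varphi$ on these components and $u_R=3c\varphi$ on the others.

$(ii)$ Since $|\arg\lambda|\le\arccos(1/c)<\pi/2$, there are $\eta,c'>0$ with $\re\lambda^{1+\eta}\ge c'p^{1+\eta}$. For $\varepsilon=\varepsilon(R)>0$ small, $u_R=-\re(\lambda+\varepsilon\lambda^{1+\eta})$ satisfies \eqref{P0} with $2c$ in place of $c$.
\end{proof}

\section{Solvability}\label{sect-main}
In this section we determine $\gr F$ in terms of the tubes of $F$. We then turn to the homogeneous system.

\subsection{Characterization via the tubes}
In view of Proposition \ref{rigid}, the equivalences in Theorem \ref{main} and Theorem \ref{general} are contained in the following result.

\begin{theorem}\label{grade}
Let $F\in A^m$, with $m$ arbitrary.
\begin{itemize}
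\item[$(a)$] $\gr F\ge d$ if and only if some tube has \eqref{P}, and if and only if some tube has \eqref{P0}.
\item[$(b)$] For $1\le k\le d$, $\gr F\ge k$ if and only if $\varinjlim_MH^q(Z_M)=0$ for all $q>d-k$.
\item[$(c)$] $\gr F>d$ if and only if some tube is empty. In this case $\gr F=\infty$.
\end{itemize}
\end{theorem}

The proof rests on two lemmas. We write $G_0$ for the component in $\Lambda^0\otimes\cB^0$ of $G\in\Lambda\otimes\cB^\bullet$.

\begin{lemma}\label{cycle}
Let $\gr F\ge d$. For every $N$ there is $b>0$ such that for each $z\in\C^d$ there is a cycle $G\in\Lambda\otimes\cB^\bullet$ of degree $0$ with $G_0(z)=1$ and $\|G\|_N\le e^{bp(z)}$.
\end{lemma}
\begin{proof}
By \eqref{iso} and the open mapping theorem, for every $n$ there are $n'$ and $C$ such that each cycle $f\in\Lambda\otimes\cB^\bullet$ of positive degree can be written as
\begin{equation}\label{open}
f=\nabla v,\qquad\|v\|_n\le C\|f\|_{n'}.
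\end{equation}
We adjoin further anticommuting generators $\epsilon_1,\dots,\epsilon_d$ and let $\tau$ be the antiderivation with $\tau\epsilon_i=\zeta_i-z_i$ that annihilates the other generators. It anticommutes with $\nabla$. Let $\chi$ be the translate to $z$ of a fixed test function that equals $1$ near $0$, and set
$$
s=|\zeta-z|^{-2}\sum_i(\bar\zeta_i-\bar z_i)\epsilon_i,\qquad g=\chi+\db\chi\wedge s\wedge(1+\db s)^{-1}.
$$
As in Lemma \ref{U}$(i)$, $(\db+\tau)g=0$. Write $g=g_0+\dots+g_d$, where $g_k$ is a $(0,k)$-form of degree $k$ in the $\epsilon_i$. Since no $e_j$ occurs in $g$, we have $\nabla g_k=-\tau g_{k+1}$. Starting with $v_{d+1}=0$, we use \eqref{open} coefficientwise to solve
$$
\nabla v_k=g_k-\tau v_{k+1},\qquad k=d,\dots,1.
$$
This is possible because
$$
\nabla(g_k-\tau v_{k+1})=-\tau g_{k+1}+\tau(g_{k+1}-\tau v_{k+2})=0.
$$
The same computation shows that $G=g_0-\tau v_1$ is a cycle, and $G_0(z)=\chi(z)=1$. For every $n$ we have $\|g_k\|_n\le e^{Cp(z)}$ and $\|\tau v\|_n\le Ce^{p(z)}\|v\|_{n+1}$, with $C$ independent of $z$. The bound for $G$ follows if the indices in the $d$ applications of \eqref{open} are fixed in advance, in the order $k=1,\dots,d$.
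\end{proof}

\begin{lemma}\label{peak}
If $\gr F\ge d$, then some tube has \eqref{P0}.
\end{lemma}
\begin{proof}
Note that $F\not\equiv0$ since $H_0(F)=0$. By \eqref{powers}, Lemma \ref{cycle} applies to $(F_1^{d+1},\dots,F_m^{d+1})$; we take $N=d+1$. Fix $z$ and let $G$ be the resulting cycle. The $\Lambda^0$-component of the cycle equation gives
$$
|\db G_0|\le C|F|^{d+1}e^{bp(z)-(d+1)p}.
$$
By \eqref{L2} on $\C^d$ with $\varphi=(2d+2)\log|F|$, there is $h$ with $\db h=\db G_0$ and
$$
\int_{\C^d}|h|^2|F|^{-2d-2}(1+|\zeta|^2)^{-2}\le Ce^{2bp(z)}.
$$
The function $G_0-h$ is entire. Let $M\ge1$, $\zeta\in T_M:=\{|F|\le e^{-Mp}\}$, and $r=e^{-Mp(\zeta)}$. On $B(\zeta,r)$ we have $|F|\le re^{Cp(\zeta)}$. Hence both $\|h\|_{L^2(B(\zeta,r))}$ and $\sup_{B(\zeta,r)}|\db h|$ are at most $r^{d+1}e^{bp(z)+Cp(\zeta)}$, and \eqref{mean} yields
$$
|h(\zeta)|\le e^{bp(z)+(C_1-M)p(\zeta)},\qquad\zeta\in T_M.
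$$
Here $C_1\ge0$ depends on neither $z$ nor $M$.

We now fix $c=b+2$ and $M=C_1+3c$. For $z\in T_M$ consider the plurisubharmonic function
$$
\psi_z=\log\frac{|G_0-h|}2-bp(z).
$$
On $T_M$ we have $|G_0|\le e^{bp(z)-p}$ and $|h|\le e^{bp(z)-3cp}$, so $\psi_z\le-p$. As $G_0\in\cB$, the function $\psi_z+3cp$ is bounded above on $T_M$. Finally, $|h(z)|<1/2$, whence $\psi_z(z)>-\log4-bp(z)>-cp(z)$. By continuity, $\psi_z>-cp$ in a neighborhood of $z$. Finitely many such neighborhoods cover the compact set $T_M\cap\{|\zeta|\le R\}$, which we may assume to be non-empty. The maximum $u_R$ of the corresponding $\psi_z$ satisfies \eqref{P0} on $Z_M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grade}]
\emph{Sufficiency in $(b)$.} Let $f\in\Lambda\otimes\cL^\bullet$ be a cycle of degree $r>d-k$. Its components lie in the spaces $\Lambda^j\otimes\cL^{r+j}$, and the non-zero one with the largest $j$ is $\db$-closed. On some tube it has a $\db$-primitive, and subtracting $\nabla$ of this primitive lowers $j$. After finitely many steps we obtain a tube $Z$ and $v\in\Lambda\otimes\cL^\bullet(Z)$ with $f=\nabla v$ on $Z$. If $\theta$ is a cut-off for $Z$, the cycle $f-\nabla(\theta v)$ vanishes on a tube. By Lemma \ref{U}$(i)$, $f$ is a boundary, and \eqref{iso} gives $\gr F\ge k$.

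\emph{Part $(a)$.} Lemma \ref{peak}, Proposition \ref{glue}, Lemma \ref{vanish} and the preceding paragraph form a closed chain of implications. This proves $(a)$, and also $(b)$ for $k=d$.

\emph{Necessity in $(b)$ for $k<d$.} Let $f\in\cL^q(Z)$ be closed, where $Z$ is a tube and $q>d-k$, so that $q\ge2$. Let $\theta$ be a cut-off for $Z$ with $\theta=1$ on the tube $Z'$. We show that $f$ has a primitive in $\cL^{q-1}(Z')$.

Let $t=(t_1,\dots,t_m)$ be indeterminates and $\nabla_t=\nabla-\iota_t$. The formal power series $\theta+\db\theta\wedge\sigma\wedge(\nabla_t\sigma)^{-1}$ is $\nabla_t$-closed, and its coefficients are multipliers supported in $Z$. Write its product with $f$ as $\sum_nf_n$, with $f_n$ homogeneous of degree $n$ in $t$. Then $\nabla f_n=\iota_tf_{n-1}$. By \eqref{iso}, $\Lambda\otimes\cL^\bullet$ is exact in degree $q$. Hence we can inductively choose $v_n$, homogeneous of degree $n$ in $t$, with
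$$
\nabla v_n=f_n+\iota_tv_{n-1},\qquad v_{-1}=0,
$$
the right-hand side being a cycle at each step. On $Z'$ we have $f_0=f$ and $f_n=0$ for $n\ge1$. We substitute $t=F(\zeta)$, which commutes with $\db$, and sum over $n<N$. This gives
$$
\db\sum_{n<N}v_n(F)=f-\iota_Fv_{N-1}(F)\qquad\text{on }Z'.
$$
Let $a_n$ be the $\Lambda^0$-component of $v_n(F)$. Denote by $Y_{N,s}$ the space of forms $h$ on $Z'$ with $|F|^{-N}(1+|\zeta|^2)^{-s/2}h\in L^2(Z')$. Then $a_N\in Y_{N,0}$ and $f-\db\sum_{n<N}a_n\in Y_{N,0}$. By \eqref{L2}, the latter form equals $\db h_N$ with $h_N\in Y_{N,2}$. So $y_N=h_N+\sum_{n<N}a_n$ is a primitive of $f$. The form $y_{N+1}-y_N=a_N+h_{N+1}-h_N\in Y_{N,2}$ is closed and has degree $q-1\ge1$. By \eqref{L2} again, it equals $\db b_N$ with $b_N\in Y_{N,4}$.

Since $|F|\le e^{-p}$ on $Z'$, the forms $y_N$, $b_N$ and $\db b_N$ lie in $e^{-(N-4)p}L^2(Z')$. Choose $\chi_N\in\cD(\C^d)$ such that $\|e^{(N-4)p}\db((1-\chi_N)b_N)\|_{L^2(Z')}\le2^{-N}$. The form
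$$
y=y_K-\sum_{1\le N<K}\db(\chi_Nb_N)+\sum_{N\ge K}\db((1-\chi_N)b_N)
$$
does not depend on $K\ge1$ and lies in $e^{-(K-4)p}L^2(Z')$. Thus $y\in\cL^{q-1}(Z')$ and $\db y=f$.

\emph{Part $(c)$.} If a tube is empty, then $\gr F=\infty$ by Lemma \ref{U}$(i)$. If $\gr F>d$, then \eqref{open} also holds in degree $0$. We apply it with $n=0$ to the cycles from Lemma \ref{cycle}. Evaluating the scalar component of $G=\nabla v$ at $z$ gives $1\le C|F(z)|e^{bp(z)}$ for all $z\in\C^d$.
\end{proof}

\subsection{The fundamental principle}
If $F$ is solvable, the mapping $X\to X^m$, $u\mapsto(F_ju)_j$, has closed range. Hence so has its transpose, that is, $I$ is closed. The next result completes the proof of Theorem \ref{main}. Put $d\zeta=d\zeta_1\wedge\dots\wedge d\zeta_d$ and, for $m=d$,
$$
\Omega_F=|F|^{-2d}\sum_{j=1}^d(-1)^{j-1}\overline{F_j}\bigwedge_{i\ne j}d\overline{F_i}.
$$

\begin{theorem}\label{FP}
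Let $F\in A^d$, let $Z$ be a tube with \eqref{P}, and let $\theta$ be a cut-off for $Z$. Then, $u\in X$ satisfies $F_1u=\dots=F_du=0$ if and only if there is a holomorphic function $G\in\cL^0(Z)$ such that
\begin{equation}\label{residue}
\langle u,g\rangle=\int_ZG\,g\ \db\theta\wedge\Omega_F\wedge d\zeta,\qquad g\in A.
\end{equation}
\end{theorem}
\begin{proof}
The solutions are the cycles in $K_d$. The component of $\Theta$ of type $(0,d)$ is a non-zero constant multiple of $e_1\wedge\dots\wedge e_d\wedge\db\theta\wedge\Omega_F$. Up to a constant, \eqref{residue} therefore says that $u=\Pi(G\Theta)$, and this is a cycle. Conversely, lift a solution $u$ to a cycle $f$ of degree $0$. By Lemma \ref{vanish} and the reduction at the beginning of the proof of Theorem \ref{grade}, $f=\nabla v+G$ on $Z$, with $G\in\cL^0(Z)$ holomorphic. The cycle $f-\nabla(\theta v)-G\Theta$ vanishes on a tube and so is a boundary. As $K_{d+1}=0$, we obtain $u=\Pi(G\Theta)$.
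\end{proof}

For $X=\cE(\R^d)$, taking $g(\zeta)=e^{ix\cdot\zeta}$ in \eqref{residue} gives a formula for $u(x)$. Residue versions of the fundamental principle for differential operators are due to Berndtsson and Passare \cite{BP}.

We now relate solvability to the closed ideal $I_{\loc}$ of all $g\in A$ whose germ at each point $a$ belongs to $I\mathcal O_a$.

\begin{proposition}\label{local}
Let $F\in A^m$. If $V$ is empty or has pure codimension $m$, and $I=I_{\loc}$, then $F$ is solvable.
\end{proposition}
\begin{proof}
Let $f_1,\dots,f_m$ be compatible data. Since $I$ is closed, by the closed range theorem it suffices to show that $\sum g_jf_j=0$ whenever $g\in A^m$ satisfies $\sum g_jF_j=0$. This is clear for trivial relations, that is, for $g_j=\sum_ia_{ij}F_i$ with $a_{ij}=-a_{ji}\in A$.

Suppose that all $g_j$ belong to $I^k$, $k\ge0$. Write $g_j=\gamma_j(F)$, with $\gamma_j\in A[t]$ homogeneous of degree $k$. The homogeneous polynomial $\Gamma=\sum t_j\gamma_j$ vanishes at $F$, which is a regular sequence in $\mathcal O_a$ for all $a\in V$. By \cite[Thm.\ 1.1.7]{BH}, its coefficients lie in $I_{\loc}=I$. Euler's identity gives
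$$
(k+1)\gamma_j=\frac{\partial\Gamma}{\partial t_j}+\sum_it_i\Big(\frac{\partial\gamma_j}{\partial t_i}-\frac{\partial\gamma_i}{\partial t_j}\Big).
$$
So, up to a trivial relation, all $g_j$ belong to $I^{k+1}$. By induction we may assume that they belong to $I^{2d+3}$. Identify $g$ with $\sum g_je_j$ and the data with a cycle $f\in K_{m-1}$, and lift $f$ to a cycle $\tilde f$. By Lemma \ref{U}$(ii)$, $g\wedge\tilde f=\nabla(U\wedge g\wedge\tilde f)$. Hence $g\wedge f\in\iota_FK_{m+1}=0$, which means that $\sum g_jf_j=0$.
\end{proof}

Thus \eqref{P} is necessary for $I=I_{\loc}$ whenever $m=d$ and $V$ is discrete. The criterion takes a simpler form when the components of a tube are bounded.

\begin{corollary}\label{bounded}
Let $F\in A^d$ and suppose that some tube has only bounded components. Then, the following statements are equivalent:
\begin{itemize}
\item[$(i)$] $F$ is solvable.
\item[$(ii)$] $I=I_{\loc}$.
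\item[$(iii)$] On some tube there is a plurisubharmonic function $\varphi$ with $-cp\le\varphi\le-p$ for some $c\ge1$.
\end{itemize}
\end{corollary}
\begin{proof}
Lemma \ref{tests}$(i)$ gives $(iii)\Rightarrow(i)$. For the converse, take the upper semicontinuous regularization of $\sup_Ru_R$. As $V$ is discrete, Proposition \ref{local} gives $(ii)\Rightarrow(i)$. Assume $(i)$, and apply Theorem \ref{FP} on a tube with bounded components $D$. By Stokes' theorem, the part of the integral \eqref{residue} over $D$ is a constant multiple of the sum of the Grothendieck residues of $Gg\,d\zeta/(F_1\cdots F_d)$ at the points of $V\cap D$ \cite[Sect.\ 5.1]{GH}. These residues vanish for $g\in I_{\loc}$. Hence every $u\in X$ that annihilates $I$ annihilates $I_{\loc}$. Since $I$ is closed, $(ii)$ follows.
\end{proof}

\section{Complexes of convolution operators}\label{sect-cx}
In this short section we consider a complex
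\begin{equation}\label{cx}
X^{b_0}\xrightarrow{T_1}X^{b_1}\longrightarrow\cdots\xrightarrow{T_s}X^{b_s}\longrightarrow0,
\end{equation}
where the $T_k$ are matrices over $A$. Let $r_k=b_k-b_{k+1}+\dots\pm b_s$ and let $F^{(k)}$ be the tuple of all $r_k\times r_k$ minors of $T_k$. We set $F^{(k)}=1$ if $r_k\le0$, and $F^{(k)}=0$ if $r_k$ exceeds the size of $T_k$.

\begin{theorem}\label{complexes}
The complex \eqref{cx} is exact if and only if each $F^{(k)}$ satisfies the condition for $\gr F^{(k)}\ge k$ given in Theorem \ref{grade}. For $X=\cE(\R^2)$, this means that $F^{(1)}$ satisfies \eqref{sd}, that some tube of $F^{(2)}$ has \eqref{P}, and that $|F^{(k)}|\ge e^{-Cp}$ for $k\ge3$.
\end{theorem}
\begin{proof}
The algebraic dual of \eqref{cx} is a finite free complex tensored with the algebraic dual $X^*$. By Northcott's form of the Buchsbaum-Eisenbud criterion, which holds for any non-zero module over any commutative ring \cite[Thm.\ 9.1.6]{BH}, it is acyclic if and only if the ideal generated by $F^{(k)}$ has Koszul grade at least $k$ on $X^*$ for all $k$. By self-duality of the Koszul complex, this grade equals $\gr F^{(k)}$.

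It remains to check that, for $X=\cE(\R^d)$, $\gr F\ge1$ is equivalent to \eqref{sd}. This is the joint version of Ehrenpreis' theorem, and we recall the argument. Assume \eqref{sd} and let $\zeta_\xi$ attain the supremum for $\xi\in\Z^d$. The set of $a$ in the unit ball of $\C^m$ such that $|a\cdot F(\zeta_\xi)|<\varepsilon(e+|\xi|)^{-d}|F(\zeta_\xi)|$ for some $\xi\in\Z^d$ has measure $O(\varepsilon^2)$. So some linear combination $a\cdot F$ is slowly decreasing, and hence acts surjectively.

Conversely, let $\sum F_jX=X$ and fix $N\ge d$ with $|F|e^{d|\im\zeta|}\le e^{Np}$. The open mapping theorem, applied to the point evaluations, gives $b$ such that
$$
|h(\xi)|\le e^{bp(\xi)}\sup|F||h|e^{-Np},\qquad h\in A,\ \xi\in\R^d.
$$
Take $n=\lceil p(\xi)\rceil$ and $h(\zeta)=\prod_i\operatorname{sinc}((\zeta_i-\xi_i)/n)^n$. We have $|h|\le e^{d|\im\zeta|}$ everywhere, and $|h|\le e^{d|\im\zeta|-(b+1)n}$ outside the polydisc with center $\xi$ and radius $e^{b+1}n$. Hence $|F|\ge e^{-bp(\xi)}$ somewhere in the closed polydisc.
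\end{proof}

\section{Two counterexamples}\label{sect-ex}
We conclude with the proof of Theorem \ref{examples}. The coordinates on $\C^2$ are denoted by $(z,w)$.

\subsection{Smooth functions versus distributions}
Here we use the weight $p=|\im z|+|\im w|+\log(e+|z|+|w|)$. We first construct a slowly decreasing function with zeros of unbounded multiplicity by merging zeros of the cosine.

\begin{lemma}\label{g}
There are an increasing sequence of positive numbers $w_k\in2\pi\N$, $k\ge1$, and an entire function $g$ with the following properties, where $\varepsilon_k=e^{-w_k}$, $\lambda_k=w_k+\varepsilon_k$ and $\Sigma=(\frac\pi2+\pi\Z)\cup\{\lambda_k:k\ge1\}$. All zeros of $g$ lie in $\Sigma$, the point $\lambda_k$ is a zero of order $2k$, and for some $C,c>0$,
$$
|g(w)|\le C(1+|w|)e^{|\im w|}\ \text{ on }\C,\qquad|g(w)|\ge\frac c{1+|w|}\ \text{ if }\operatorname{dist}(w,\Sigma)\ge\frac14.
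$$
\end{lemma}
\begin{proof}
For $0\le\varepsilon\le1$ let
$$
Q_{k,\varepsilon}(s)=(s-\varepsilon)^{2k}\prod_{j=1}^k\big(s^2-\pi^2(j-\tfrac12)^2\big)^{-1}.
$$
Choose $\rho_k$ such that $|Q_{k,\varepsilon}(s)-1|\le4^{-k}$ for $|s|\ge\rho_k$ and all $\varepsilon$. Then choose $w_k\ge2\rho_k$ so large that the discs $|w-w_k|\le\rho_k$ are disjoint and that the following holds for $|s|\le\rho_k$ and all $\varepsilon$. The entire function $Q_{k,\varepsilon}(s)\cos s$ has modulus at most $w_k$, and at least $1/w_k$ if $s$ has distance at least $1/4$ from $\varepsilon$ and from $\frac\pi2+\pi\Z$. The function $g(w)=\cos w\prod_kQ_{k,\varepsilon_k}(w-w_k)$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}$(a)$]
Let $\mu_1$ and $\mu_2$ have the symbols
$$
F_1(z,w)=e^{iz}-\sin w,\qquad F_2(z,w)=g(w).
$$

\emph{Solvability in $\cE(\R^2)$.} For $M$ large, the points of $Z_M$ satisfy $\operatorname{dist}(w,\Sigma)<1/4$ and hence $\im z>-1$. On this region the pluriharmonic function
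$$
\im z+1+\log|z+4i|+\log|w+4i|
$$
lies between two positive multiples of $p$. By Corollary \ref{bounded}, it suffices to show that each component $D$ of $Z_M$ is bounded. On $D$ we have $|w-\lambda|<1/4$ for a fixed $\lambda\in\Sigma$. If $|z|\to\infty$ in $D$, then $F\to0$, so $w\to\lambda$ and $e^{iz}\to\sin\lambda\ne0$. Thus the projection of $D$ to the $z$-plane lies in the union of a bounded set and the unit discs centered at the points of a coset of $2\pi\Z$. Being connected, it is bounded.

We also note that the condition of Berenstein and Taylor fails. On the arc $z=-i\log\sin t$, $w=w_k+t$, $\varepsilon_k\le t\le1/w_k$, we have $F_1=0$, $|F_2|\le Cw_kt^{2k}\le Ct^{2k-1}$, and $p\asymp\log(1/t)$. So any given tube contains these arcs for large $k$, while $p$ varies on them by a factor of order $w_k/\log w_k$.

\emph{Non-solvability in $\cD'(\R^2)$.} We view $v\in\cD'(\R)$ as the functional $\widehat\varphi\mapsto(v*\varphi)(0)$ on $\widehat\cD=\widehat{\cD(\R)}$. Let $S$ be the convolution operator with symbol $\sin w$. Let $\mathcal N\subset\cD'(\R)$ be the kernel of the one with symbol $g$, that is, the annihilator of $g\widehat\cD$. Denote by $\beta_k(h)$ the coefficient of $(w-\lambda_k)^{2k-1}$ in the Taylor series of $h$ at $\lambda_k$. By Cauchy's estimates on unit discs,
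$$
f_j=\sum_kw_k^{3j}\beta_k,\qquad j\ge0,
$$
converges in $\cD'(\R)$, and $f_j\in\mathcal N$. The system
$$
\mu_1*u=\sum_{j\ge0}\delta_{-j-1}\otimes f_j,\qquad\mu_2*u=0
$$
therefore has compatible data. Suppose that it has a solution $u\in\cD'(\R^2)$. Take $\psi\in\cD((-1,1))$ with $\psi(0)=1$, and let $v_j\in\mathcal N$ be obtained by testing $u$ in the first variable against $\psi(\,\cdot+j)$. Since $e^{iz}$ is the symbol of $u\mapsto u(x_1+1,x_2)$, we get $v_j-Sv_{j+1}=f_j$. Hence
\begin{equation}\label{telescope}
v_0=\sum_{i=0}^jS^if_i+S^{j+1}v_{j+1},\qquad j\ge0.
\end{equation}

Fix $j\ge1$ and $\Phi\in\widehat\cD$ with $\Phi(0)=1$. We test \eqref{telescope} against
$$
\ell_k(w)=\frac{g(w)\Phi(w-\lambda_k)}{(w-\lambda_k)^{j+1}},\qquad k>j,
$$
and let $k\to\infty$. By the maximum principle, $(1+|w|)^n|\ell_k(w)|\le C_nw_k^{n+1}e^{a|\im w|}$ for all $n$, with $a$ and $C_n$ independent of $j$ and $k$. So for each $v\in\cD'(\R)$ there is $n(v)\ge0$, independent of $j$, such that $\langle v,\ell_k\rangle=O(w_k^{n(v)})$. Since $(\sin w-\sin\varepsilon_k)^{j+1}\ell_k\in g\widehat\cD$, we have $\langle(S-\sin\varepsilon_k)^{j+1}v_{j+1},\ell_k\rangle=0$. Expanding the power and using $\varepsilon_k=e^{-w_k}$ shows that $\langle S^{j+1}v_{j+1},\ell_k\rangle\to0$.

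Set $g_k(s)=s^{-2k}g(\lambda_k+s)$. By Lemma \ref{g} and the maximum and minimum principles, $|g_k(s)|\le Cw_k$ for $|s|\le1$ and $|g_k(0)|\ge c'/w_k$ for some $c'>0$. Now $\langle S^if_i,\ell_k\rangle$ equals $w_k^{3i}$ times the coefficient of $s^j$ in
$$
\sin^i(\varepsilon_k+s)\,g_k(s)\Phi(s).
$$
This coefficient is $O(w_k)$, and for $i=j$ it equals $g_k(0)+O(\varepsilon_kw_k)$. Thus \eqref{telescope} yields
$$
|\langle v_0,\ell_k\rangle|\ge c'w_k^{3j-1}-O(w_k^{3j-2}).
$$
This is impossible if $3j-1>n(v_0)$.
\end{proof}

\subsection{A closed ideal without zeros}
Here $p=1+|z|+|w|$, so $A$ is the algebra of entire functions of exponential type and $X=\mathcal O(\C^2)$.

\begin{proof}[Proof of Theorem \ref{examples}$(b)$]
Write $z=x+iy$ and put $a(z)=z(1+e^{-z})(1+e^{iz})$. If $x,y>0$, then $|a(z)|\le4|z|$. For all other $z$,
\begin{equation}\label{quadrant}
|xy|\le|z|+2|a(z)|.
\end{equation}
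This is clear if $|x|\le1$ or $|y|\le1$. Otherwise, both $1+e^{-z}$ and $1+e^{iz}$ have modulus at least $1/2$. In addition, the first has modulus at least $|x|$ if $x<0$, and the second at least $|y|$ if $y<0$. This proves \eqref{quadrant}.

Let $F_1=w-a(z)$. Since $|e^{iz^2}|=e^{-2xy}$, \eqref{quadrant} gives $|e^{iz^2}|\le e^{4p}$ wherever $|F_1|\le1$. Let $\chi\in\cD(\C)$ be supported in the unit disc and equal to $1$ on the disc of radius $1/2$. By \eqref{L2} and \eqref{mean}, there is a smooth function $v$ with $|v|\le e^{Cp}$ and $\db v=e^{iz^2}\db(\chi(F_1))/F_1$. Then
$$
F_2=\chi(F_1)e^{iz^2}-F_1v\in A.
$$
On the zero set of $F_1$ we have $F_2=e^{iz^2}$, so $V=\emptyset$. At the points $z=t(1+i)$, $w=a(z)$, we have $|F|=e^{-2t^2}$ and $p=O(t)$ as $t\to+\infty$. Hence $1\notin I$.

On $Z_M$ we have $e^{-2xy}\le|F_2|+|F_1v|\le e^{(C-M)p}$. If $M>C+4$, it follows that $xy>2p\ge|z|+2|a(z)|$, and therefore $x,y>0$ by \eqref{quadrant}. Consequently $|w|\le1+4|z|$ on $Z_M$, and $\lambda=2+5(1-i)z$ satisfies $p\le\re\lambda$ and $|\lambda|\le8p$ there. By Lemma \ref{tests}$(ii)$ and Theorem \ref{main}, $F$ is solvable and $I$ is closed. As $I\ne A$, the Hahn-Banach theorem provides non-zero solutions of the homogeneous system. None of them is an exponential because $V=\emptyset$. Since $I\ne I_{\loc}$, Corollary \ref{bounded} shows that every tube has an unbounded component.

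Finally, let $d\ge4$ and write $\R^d=\C^2\times\R^{d-4}$. On $\mathcal O(\C^2)$, the symbols $F_1$ and $F_2$ act as convolutions with compactly supported measures $\mu_1$ and $\mu_2$ on $\C^2\times\{0\}$. We add the two Cauchy-Riemann operators and the $d-4$ derivatives along $\R^{d-4}$. These $d-2$ operators form a solvable system with solution space $\mathcal O(\C^2)$. Given compatible data for all $d$ equations, subtracting a solution of the differential equations leaves a system for $\mu_1$ and $\mu_2$ with compatible data in $\mathcal O(\C^2)$, which has a solution in $\mathcal O(\C^2)$. So the enlarged system is solvable, and it has the same homogeneous solutions as the original one.
\end{proof}

\end{document}
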